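\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\length}{length}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{conj}{Regularity conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Regularity of smooth threefolds in $\PP^5$]
{A short proof of Kwak's regularity theorem for smooth threefolds in $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwak proved that a smooth nondegenerate threefold of degree $d$ in $\PP^5$
has Castelnuovo--Mumford regularity at most $d-1$, with equality only for the
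Segre threefold and the complete intersection of two quadrics. Most of his
proof is a classification of subvarieties of quadrics. We show that the
theorem does not need this classification: projection from a point off the
quadric brings that case under the same vector bundle argument as the general
one. We also prove the classification itself in a few lines, by translating
along the vertex of the quadric. This recovers the sharp statement that these
threefolds, and the smooth regular surfaces in $\PP^4$ other than the Veronese
surface, are $k$-normal for all $k\ge d-4$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a complex projective variety $X\subset\PP^N$ with dimension $n$,
degree $d$ and ideal sheaf $\cI_X$. Throughout, $X$ is reduced, irreducible
and nondegenerate. One calls $X$ \emph{$k$-normal} when every section of
$\cO_X(k)$ comes from a form of degree $k$, that is, when $H^1(\cI_X(k))=0$.
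A coherent sheaf $\mathcal F$ on $\PP^N$ is \emph{$m$-regular} when
$H^i(\mathcal F(m-i))=0$ for every $i>0$, and $\reg(X)$ denotes the smallest
$m$ for which $\cI_X$ is $m$-regular. An $m$-regular sheaf is also
$(m+1)$-regular, so $X$ is $k$-normal as soon as $k\ge\reg(X)-1$.

\begin{conj}[\cite{EG}, \cite{GLP}]
$\reg(X)\le d-(N-n)+1$.
\end{conj}

For curves this is a theorem of Gruson, Lazarsfeld and Peskine \cite{GLP},
extending work of Castelnuovo \cite{C}. For smooth surfaces it was proved by
Lazarsfeld \cite{L1}, after a weaker bound of Pinkham \cite{P}. Alzati
\cite{Al} applied Lazarsfeld's method in codimension two, and Kwak \cite{K1}
settled the case of smooth threefolds in $\PP^5$, including the extremal
examples. McCullough and Peeva \cite{MP} showed that the conjecture fails for
singular varieties, even for threefolds in $\PP^5$. On the other hand, Niu and
Park \cite{NP} extended Kwak's theorem to normal threefolds with
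Cohen--Macaulay Du Bois singularities. Rathmann \cite{Rat} gave a variant of
Lazarsfeld's method that needs no projection, with bounds that depend on the
Hilbert polynomial.

Our aim is a short proof of the following results, all of which are due to
Kwak \cite{K1}. The second is the main one.

\begin{introthm}\label{A}
Let $X\subset\PP^{n+2}$ be a locally Cohen--Macaulay variety of dimension
$n\ge2$ lying on a quadric $Q$. Then $X$ is projectively Cohen--Macaulay, and
some hypersurface cuts $Q$ either in $X$ or in the union of $X$ and a linear
space $\PP^n$.
\end{introthm}

\begin{introthm}\label{B}
A smooth threefold $X\subset\PP^5$ of degree $d$ satisfies $\reg(X)\le d-1$.
Equality holds exactly when $X$ is the Segre threefold $\PP^1\times\PP^2$ or a
complete intersection of two quadrics. If $X$ lies on no quadric, then
$\reg(X)\le d-3$.
\end{introthm}

\begin{introcor}\label{C}
Smooth threefolds of degree $d$ in $\PP^5$ are $k$-normal for $k\ge d-4$, and
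this bound is sharp. Smooth surfaces of degree $d$ in $\PP^4$ with
$H^1(\cO_X)=0$, other than the projected Veronese surface, are $k$-normal in
the same range.
\end{introcor}

In \cite{K1}, threefolds lying on no quadric are treated by the vector bundle
argument of Lazarsfeld and Alzati. The larger part of that paper concerns
varieties on a quadric. It proves Theorem~\ref{A} according to the rank of the
quadric, using local cohomology along the vertex, K\"unneth computations and
liaison, and then determines the minimal resolution of $X$.

We keep the vector bundle argument, which we give in full, and dispense with
the rest by means of two observations.

First, the bundle is built from the powers $1,t,t^2,\dots$ of the coordinate
that the projection eliminates. Its dual has the required regularity only if
these powers satisfy no relation of degree two, which is why quadrics are
excluded in \cite[Theorem 2.11]{K1} and \cite[Lemma 2.1(2)]{K2}. But if $X$
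lies on a single quadric and we project from a point off it, then $1$ and $t$
suffice, and the quadric is not a relation between them. So the same argument
applies. Two quadrics force $d\le4$ and give the extremal examples. Thus
Theorem~\ref{B} does not depend on Theorem~\ref{A}.

Second, the affine cone over a singular quadric is a product with a line.
Translation along that line moves the origin to a point where the local
Cohen--Macaulay hypothesis applies. This proves Theorem~\ref{A}, which is
needed only for Corollary~\ref{C}.

\section{Basic background}

We collect the standard facts to be used. The proof of Theorem~\ref{B} does
not involve Theorem~\ref{classes}.

\begin{lem}[\cite{L1}]\label{wedge}
If a vector bundle $G$ on a complex projective space is $m$-regular, then
$\bigwedge^kG$ is $km$-regular.
\end{lem}

\begin{proof}
The bundle $G$ has a resolution whose $j$-th term is a sum of copies of
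$\cO(-m-j)$; see \cite[\S1.8]{L2}. Tensor it with an $m'$-regular bundle $G'$.
Since $H^{i+j}(G'(m'-i-j))=0$ for $i>0$ and $j\ge0$, the bundle $G\otimes G'$
is $(m+m')$-regular. Finally, $\bigwedge^kG$ is a direct summand of
$G^{\otimes k}$.
\end{proof}

\begin{thm}\label{vanishing}
Let $X\subset\PP^{n+2}$ be smooth of dimension $n$.
\begin{enumerate}
\item \textup{(Kodaira)} $H^i(\cO_X(k))=0$ for $i<n$ and $k<0$.
\item \textup{(Barth, Zak)} If $n=3$, then $H^1(\cO_X)=0$ and $X$ is
$1$-normal.
\item \textup{(Severi)} If $n=2$, then $X$ is $1$-normal unless it is the
projected Veronese surface.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S4.2]{L2} for (1), \cite{B} and \cite{Z} for (2), and \cite{S}
for (3).
\end{proof}

\begin{thm}\label{classes}
\leavevmode
\begin{enumerate}
\item The homogeneous coordinate ring of a quadric is a normal domain if the
rank is at least $3$, and is factorial if the rank is at least $5$.
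\item Let $A'$ be a normal noetherian domain. Every prime ideal of height one
in $A'[z]$ is isomorphic, as a module, to $J'[z]$ for some ideal
$J'\subset A'$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Exercise II.6.5]{H}. Statement (2) follows from the
surjectivity of the map of divisor class groups
$\operatorname{Cl}(A')\to\operatorname{Cl}(A'[z])$
\cite[Proposition II.6.6]{H}, since divisorial ideals in the same class are
isomorphic.
\end{proof}

The last fact is the codimension two case of Ran's secant lemma \cite{Ran}.
We prove it by the classical count of focal points on a line; compare the
appendix of \cite{BDELU} and \cite[\S2]{NP}.

\begin{lem}\label{secant}
Let $X\subset\PP^N$ be smooth of codimension two. There is a point $p\notin X$
such that $\length(L\cap X)\le N-1$ for every line $L$ through $p$.
\end{lem}

\begin{proof}
The lines $L\not\subset X$ with $\length(L\cap X)\ge N$ form a locally closed
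subset of the Grassmannian. If the lemma fails, the lines in some irreducible
component $T$ of this set sweep out a dense subset of $\PP^N$. Place at
infinity a hyperplane that misses $L\cap X$ for general $L\in T$. After
renumbering the affine coordinates, the generic line has a parametrization
\[
x_i=u_i+sv_i\quad(i<N),\qquad x_N=s,\qquad u_i,v_i\in K=\CC(T).
\]
This defines a homomorphism $\phi\colon\CC[x_1,\dots,x_N]\to K[s]$, which is
injective by density. Let $I$ be the ideal of the affine part of $X$. Then
$\phi(I)$ generates an ideal $(h)\ne0$ with $\deg h\ge N$.

The form $\omega=dx_1\wedge\dots\wedge dx_N$ pulls back to
\[
\phi(\omega)=(du_1+s\,dv_1)\wedge\dots\wedge(du_{N-1}+s\,dv_{N-1})\wedge ds .
\]
Its coefficients with respect to a basis of $\Omega^{N-1}_{K/\CC}$ are
polynomials in $s$ of degree at most $N-1$. They are not all zero, because the
$\phi(x_i)$ are algebraically independent. We obtain a contradiction by showing
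that $h$ divides $\phi(\omega)$.

For $f,g\in I$, write $\phi(f)=ah$ and $\phi(g)=bh$. Then
\[
\phi(df\wedge dg)\equiv ab\,dh\wedge dh=0\pmod h .
\]
Wedging with $N-2$ of the $dx_i$ shows that $h$ divides $\phi(\Delta\omega)$
for every $2\times2$ minor $\Delta$ of the Jacobian matrix of $(f,g)$. Clearly
$h$ also divides $\phi(f\omega)$. Since $X$ is smooth of codimension two, $I$
and all these minors generate the unit ideal. Hence $h$ divides $\phi(\omega)$.
\end{proof}

\section{The regularity bound in $\PP^5$ and its extremal cases}

We start with the example that shows sharpness, as in
\cite[Examples 2.0]{K1}.

\setcounter{thm}{-1}
\begin{ex}[The Palatini scroll]\label{palatini}
The bundle $\Omega^1_{\PP^5}(2)$ is globally generated, with $c_1=4$ and
$c_2=7$. Four general sections become dependent along a smooth threefold $X$
of degree $7$, and there is an exact sequence
\[
0\to\cO_{\PP^5}^{\oplus4}\to\Omega^1_{\PP^5}(2)\to\cI_X(4)\to0 .
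\]
Thus $H^i(\cI_X(k))=H^i(\Omega^1_{\PP^5}(k-2))$ for $i=0,1$ and $k\le2$. It
follows that $X$ is connected, lies on no quadric, and is not $2$-normal. Here
$2=d-5$.
\end{ex}

The next statement contains Theorem~\ref{A}. A reader interested only in
Theorem~\ref{B} can go directly to Proposition~\ref{bundle}. For a
cohomological study of divisors on scrolls, which include the quadrics of rank
$3$ and $4$, see \cite{F}.

\begin{thm}\label{quadric}
Let $X\subset\PP^{n+2}$ be a locally Cohen--Macaulay variety of dimension
$n\ge2$ and degree $d$ lying on a quadric $Q=\{q=0\}$. Then $X$ is
projectively Cohen--Macaulay and $\reg(X)=\lfloor d/2\rfloor+1$. Some
hypersurface cuts $Q$ in $X$ if $d$ is even, and in the union of $X$ and a
linear space $\PP^n$ if $d$ is odd.
\end{thm}

\begin{proof}
Let $S$ be the homogeneous coordinate ring of $\PP^{n+2}$, and put $A=S/(q)$
and $J=I_X/(q)$. As $X$ is irreducible and nondegenerate, $q$ has rank at
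least $3$. So $A$ is a normal Cohen--Macaulay domain of dimension $n+2$, and
$J$ is a prime of height one. We claim that $J$ has depth $n+2$ at the origin.

If $Q$ is smooth, its rank is $n+3\ge5$, so $J$ is principal and the claim
holds. Otherwise we may assume that $q$ does not involve the last variable
$z$. Then $A=A'[z]$ and $J\cong J'[z]$ by Theorem~\ref{classes}. The
automorphism $z\mapsto z+1$ preserves $J'[z]$. Therefore $J$ has the same depth
at the origin as at the point $e=(0,\dots,0,1)$. The affine cone over $X$ is
Cohen--Macaulay away from the origin, so $(A/J)_e$ is zero or has depth $n+1$.
The sequence $0\to J\to A\to A/J\to0$ now shows that $J_e$ has depth $n+2$,
proving the claim.

Choose new coordinates in which $q=t^2-q_0$ with
$q_0\in R=\CC[x_0,\dots,x_{n+1}]$, so that $A=R\oplus Rt$. By the claim and the
Auslander--Buchsbaum formula, $J$ is a free graded $R$-module of rank two. Let
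$f,g$ be a homogeneous basis, of degrees $2\le a\le b$. Then
\[
0\to R(-a)\oplus R(-b)\to R\oplus R(-1)\to S/I_X\to0
\]
is a minimal free resolution over $R$. The depth and regularity of $S/I_X$ are
the same over $R$ as over $S$. Hence $S/I_X$ is Cohen--Macaulay and
$\reg(X)=b$, and the Hilbert series gives $d=a+b-1$.

If $b>a+1$, then $tf\in Rf$ for reasons of degree. This is impossible, since
$A$ is a domain and $t\notin R$. So either $b=a+1$ and $d=2a$, or $b=a$ and
$d=2a-1$. In both cases $b=\lfloor d/2\rfloor+1$. The complete intersection
$\{q=f=0\}$ is unmixed of degree $2a$ and contains $X$. In the first case it
equals $X$. In the second it has one more component, of degree one.
\end{proof}

We come to the vector bundle argument. For $r\ge3$, condition (b) below says
that $X$ lies on no quadric, and the proposition and its proof are those of
Lazarsfeld, Alzati and Kwak \cite{L1}, \cite{Al}, \cite{K1}. The point of our
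formulation is that for $r=2$ it excludes only the quadrics through $p$.

\begin{prop}\label{bundle}
Let $X\subset\PP^{n+2}$ be a smooth $1$-normal variety of dimension $n\ge2$
and degree $d$ with $H^1(\cO_X)=0$. Take coordinates $(x_0:\dots:x_{n+1}:t)$
with $p=(0:\dots:0:1)\notin X$. Suppose that, for some $r\ge2$,
\begin{enumerate}
\item[(a)] every line through $p$ meets $X$ in a scheme of length at most $r$;
\item[(b)] no nonzero quadratic form of degree less than $r$ in $t$ vanishes
on $X$.
\end{enumerate}
Then
\[
\reg(X)\le m:=d+\binom r2-3(r-1).
\]
In particular, $\reg(X)\le d-2$ if $r=2$, and $\reg(X)\le d-3$ if $r=3$ or $4$.
\end{prop}

\begin{proof}
Let $\pi\colon X\to\PP^{n+1}$ be the projection from $p$, a finite morphism.
By (a), each fibre is a subscheme of length at most $r$ of an affine line with
coordinate $t$, so its ring is spanned by $1,t,\dots,t^{r-1}$. By Nakayama's
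lemma these sections give an exact sequence on $\PP^{n+1}$,
\[
0\to E\to F=\bigoplus_{j=0}^{r-1}\cO(-j)\to\pi_*\cO_X\to0 .
\]
The sheaf $\pi_*\cO_X$ is Cohen--Macaulay of codimension one, and its support
cycle has degree $d$. Hence $E$ is a vector bundle of rank $r$ with
$\det E=\cO(-d-\binom r2)$.

The space $H^0(F(k))$ consists of the forms of degree $k$ on $\PP^{n+2}$ that
have degree less than $r$ in $t$. Also $H^i(F(k))=0$ for $1\le i\le n$. The
long exact sequence therefore shows:
\begin{enumerate}
\item[(i)] $H^0(E(k))$ and $H^1(E(k))$ are the kernel and cokernel of the
restriction map $H^0(F(k))\to H^0(\cO_X(k))$;
\item[(ii)] the map $H^{i-1}(\cO_X(k))\to H^i(E(k))$ is bijective for
$2\le i\le n$ and injective for $i=n+1$.
\end{enumerate}
It follows that
\[
H^i(E(2-i))=0\qquad\text{for }0\le i\le n .
\]
Indeed, this is (b) for $i=0$, it is $1$-normality for $i=1$, it is the
hypothesis $H^1(\cO_X)=0$ for $i=2$, and it is Kodaira vanishing for $i\ge3$.
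By Serre duality, these vanishings say that $E^*$ is $(-3)$-regular. By
Lemma~\ref{wedge}, the bundle $E\cong\bigwedge^{r-1}E^*\otimes\det E$ is then
$m$-regular.

Now (i) gives $H^1(\cI_X(m-1))=0$, and (ii) gives
\[
H^i(\cI_X(m-i))=H^{i-1}(\cO_X(m-i))=0\qquad\text{for }2\le i\le n+1 .
\]
The remaining group $H^{n+2}(\cI_X(m-n-2))=H^{n+2}(\cO_{\PP^{n+2}}(m-n-2))$
vanishes because $m=d-3+\tfrac12(r-3)(r-4)\ge0$.
\end{proof}

Theorem~\ref{B} is an immediate consequence of the following statement.

\begin{thm}\label{main}
Let $X\subset\PP^5$ be a smooth threefold of degree $d$.
\begin{enumerate}
\item If $h^0(\cI_X(2))=0$, then $\reg(X)\le d-3$.
\item If $h^0(\cI_X(2))=1$, then $\reg(X)\le d-2$.
\item If $h^0(\cI_X(2))\ge2$, then $X$ is a complete intersection of two
quadrics or the Segre threefold. Both have $\reg(X)=d-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{vanishing}, $X$ is $1$-normal and $H^1(\cO_X)=0$.

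(1) Choose $p$ by Lemma~\ref{secant} and apply Proposition~\ref{bundle} with
$r=4$.

(2) Let $Q=\{q=0\}$ be the quadric containing $X$, and take any $p\notin Q$.
A line through $p$ meets $Q$ in a scheme of length two, so (a) holds with
$r=2$. The coefficient of $t^2$ in $q$ is $q(p)\ne0$, so (b) holds too. Apply
Proposition~\ref{bundle}.

(3) Two independent quadrics containing $X$ are irreducible, so they form a
complete intersection of degree $4$. Hence $d=3$ or $4$. If $d=4$, then $X$ is
this complete intersection. If $d=3$, then $X$ is a smooth threefold of
minimal degree, so it is the Segre threefold by the theorem of del Pezzo and
Bertini \cite{EH}. The minimal resolutions in the two cases are
\[
0\to\cO(-4)\to\cO(-2)^{\oplus2}\to\cI_X\to0,\qquad
0\to\cO(-3)^{\oplus2}\to\cO(-2)^{\oplus3}\to\cI_X\to0,
\]
which give $\reg(X)=3$ and $\reg(X)=2$, respectively.
\end{proof}

\begin{rem}
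The Palatini scroll attains the bound in (1). A complete intersection of a
quadric and a cubic attains the bound in (2).
\end{rem}

Together with Example~\ref{palatini}, our last statement gives
Corollary~\ref{C}.

\begin{cor}
Let $X$ be a smooth threefold in $\PP^5$, or a smooth surface in $\PP^4$ with
$H^1(\cO_X)=0$ other than the projected Veronese surface. Then $X$ is
$k$-normal for all $k\ge d-4$. If $X$ lies on no quadric, then
$\reg(X)\le d-3$.
\end{cor}

\begin{proof}
If $X$ lies on a quadric, it is $k$-normal for every $k$ by
Theorem~\ref{quadric}. Otherwise, Theorem~\ref{vanishing} and
Lemma~\ref{secant} allow us to apply Proposition~\ref{bundle} with
$r=n+1\in\{3,4\}$. So $\reg(X)\le d-3$, and $X$ is $k$-normal for $k\ge d-4$.
\end{proof}

\end{document}
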